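\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}
\title[Recognising bounded relational complexity]{Recognising permutation groups\\of bounded relational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

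\begin{abstract}
A permutation group has relational complexity at most $k$ when it is the automorphism group of a homogeneous structure with $k$-ary relations. We study how hard this property is to recognise in groups of degree $n$. It can be decided in polynomial time for $k=2$, and in time $n^{O(\log n)}$ for every fixed $k$. Under the Exponential Time Hypothesis, it cannot be decided in polynomial time for any $k\ge3$, even for transitive $2$-groups, and for $k\ge4$ the exponent $\log n$ cannot be lowered to $(\log n)^{1-\varepsilon}$. The same statements hold for testing a finite structure for homogeneity. We also show that relational complexity is NP-hard to compute, or even to approximate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite relational structure is \emph{homogeneous} if its automorphisms realise all isomorphisms between its substructures. Lachlan \cite{Lach} developed a classification theory for such structures when the language is fixed. Cherlin \cite{Ch00} asked what can be said when only the arity of the relations is bounded, and recast the question in terms of permutation groups, as follows.

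Let $G$ be a permutation group on a finite set $\Omega$. Two tuples of points, of the same length, are \emph{$k$-equivalent} if each subtuple of the first with at most $k$ entries is mapped to the corresponding subtuple of the second by some element of $G$. The \emph{relational complexity} $\RC(G)$ is the least $k\ge2$ such that $k$-equivalent tuples always lie in the same $G$-orbit. A group with $\RC(G)=2$ is \emph{binary}.

Work on this invariant has had two main aims. The first is to calculate it. This has been done for symmetric and alternating groups on subsets \cite{Ch00,Ch16,CMS} and for the affine general linear groups \cite{dVGS}. Freedman, Kelsey and Roney-Dougal \cite{FKRD} determined it for the groups between $\mathrm{PSL}_d(\F)$ and $\mathrm{PGL}_d(\F)$ on $1$-spaces, and gave bounds for the actions on larger subspaces. For graphs, see \cite{HHN}. Each of these calculations needs its own argument. The second aim is to classify the groups for which the invariant is small. Gill, Liebeck and Spiga \cite{GLS} completed the classification of the primitive binary groups, and a project to classify all binary groups is under way; see \cite{dVG}. For relational complexity three, even the primitive groups are not known \cite{HRD}.

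This paper addresses two questions that lie behind these aims. Is there an efficient general method for calculating $\RC(G)$? And can the groups with $\RC(G)\le k$ have a description that is easy to check? The definition involves tuples of all lengths, so a direct test takes exponential time, even for $k=2$. For the related invariant of base size, Blaha \cite{Blaha} proved that exact calculation is NP-hard.

We now set up our conventions. Throughout, $n=|\Omega|$, $k\ge2$, and logarithms are to the base $2$. Groups are given by generating permutations, of which there are polynomially many in $n$. A \emph{$k$-ary structure} $\M$ on $\Omega$ is a colouring of $\Omega^k$; any family of relations of arity at most $k$ can be recorded in this way. A \emph{partial isomorphism} of $\M$ is an injective map from a subset of $\Omega$ to $\Omega$ that preserves the colours of $k$-tuples. We say that $\M$ is \emph{$m$-homogeneous} if every partial isomorphism defined on at most $m$ points extends to an automorphism.

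Two earlier theorems show that, in special settings, short tuples suffice.

\begin{theorem}[Cameron \cite{Cam}]\label{thm:cam}
Every finite $5$-homogeneous graph is homogeneous.
\end{theorem}

\begin{theorem}[Kelsey and Roney-Dougal \cite{KRD}]\label{thm:krd}
If $G$ is primitive and is not a large-base group, then $\RC(G)\le5\log n+1$.
\end{theorem}

For the groups in Theorem~\ref{thm:krd}, one can therefore calculate $\RC(G)$ in time $n^{O(\log n)}$. Our results concern arbitrary groups. The lower bounds assume the \emph{Exponential Time Hypothesis} (ETH): for some $\delta>0$, satisfiability of $3$-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{\delta\nu})$. By \cite{IPZ}, this implies that satisfiability of $3$-CNF formulas with $N$ clauses cannot be decided in time $2^{o(N)}$.

\begin{thm}\label{thm:A}
Fix $k\ge2$, and consider the problem of deciding whether a given permutation group $G$ of degree $n$ satisfies $\RC(G)\le k$.
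\begin{enumerate}
\item If $k=2$, then the problem can be solved in polynomial time.
\item For every $k$, it can be solved in time $n^{O(k\log n)}$.
\item Assume ETH, and let $0<\varepsilon<1/2$. Then it cannot be solved in time
\[
\begin{cases}
O\big(n^{(\log n)^{1/2-\varepsilon}}\big)&\text{if }k=3,\\[2pt]
O\big(n^{(\log n)^{1-\varepsilon}}\big)&\text{if }k\ge4,
\end{cases}
\]
even if $G$ is known to be a transitive $2$-group.
\end{enumerate}
\end{thm}

Under ETH, then, the binary case is the only one that is tractable. Any classification of the transitive groups of relational complexity at most three that could be tested in polynomial time would yield a subexponential algorithm for satisfiability. On the other hand, by Part~(ii), for fixed $k$ the problem is not coNP-hard unless every problem in NP can be solved in quasi-polynomial time.

The same threshold occurs in the model-theoretic form of the question.

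\begin{thm}\label{thm:B}
The three parts of Theorem~\ref{thm:A} also hold for the problem of deciding whether a given $k$-ary structure on $n$ points is homogeneous. In Part~\textup{(iii)}, the automorphism group may be assumed to be a transitive $2$-group.
\end{thm}

The quasi-polynomial algorithm comes from an analogue of Theorem~\ref{thm:cam} for arbitrary structures. For each $k$, its bound is exact for almost all $n$.

\begin{thm}\label{thm:C}
Let $m=(k-1)(\lfloor\log n\rfloor+1)$. Every $m$-homogeneous $k$-ary structure on $n$ points is homogeneous. If $2^{d-1}+2(k-1)d\le n<2^d$ for some integer $d\ge3$, then this is false with $m-1$ in place of $m$.
\end{thm}

Our last theorem allows $k$ to vary.

\begin{thm}\label{thm:D}
It is NP-complete to decide, given $G$ and $k$, whether $\RC(G)>k$. Moreover, for each $\varepsilon>0$ it is NP-hard to distinguish between $\RC(G)\le n^\varepsilon$ and $\RC(G)\ge n/96$, even for elementary abelian $2$-groups whose orbits all have length $32$.
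\end{thm}

Three matters remain open. For $k=3$ there is a gap between the exponents in Parts~(ii) and~(iii) of Theorem~\ref{thm:A}. The groups in Theorem~\ref{thm:D} are intransitive. Finally, all of our hard examples are imprimitive, so they do not obstruct a classification of primitive groups.

The proofs use several known ideas. The counting in Lemma~\ref{lem:venn} is the argument behind the relational complexity of symmetric groups on subsets \cite{CMS,Ch00}; see also \cite{KLS}. Lemma~\ref{lem:dict} is a form of the link between cosets and linear dependence used by Domokos and Szab\'o \cite{DS}. Section~\ref{sub:shares} adapts Shamir's secret sharing scheme \cite{Shamir}. Compressing a formula by routing is due to Marx \cite{Marx}, and Bene\v{s} networks were used for that purpose in \cite{CDNW}. Goldmann and Russell \cite{GR} used commutators to encode nonlinear equations in nilpotent groups. We do not use the classification of finite simple groups.

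The paper is organised as follows. Section~\ref{sec:upper} contains some preliminaries and the algorithms. In Section~\ref{sec:lower} we construct the hard examples, and then prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. Theorem~\ref{thm:D} is proved in Section~\ref{sec:unbounded}.

\section{Bounded relational complexity: upper bounds}\label{sec:upper}

In this section we reduce the problem for groups to the problem for structures, and then give two criteria for homogeneity.

\subsection{Preliminaries}

A \emph{partial map} is an injective map from a subset of $\Omega$ to $\Omega$. It \emph{extends to $G$} if it is the restriction of an element of $G$, and it is \emph{$k$-local} for $G$ if all of its restrictions to at most $k$ points extend to $G$. Since $2$-equivalent tuples have the same pattern of repeated entries,
\[
\RC(G)\le k\iff\text{every $k$-local partial map extends to }G.
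\]
The group $G$ is \emph{$k$-closed} if every $k$-local permutation of $\Omega$ lies in $G$. In polynomial time one can calculate $|G|$, and decide whether a given partial map extends to $G$; see \cite{Seress}.

Let $f$ be a partial isomorphism of a $k$-ary structure $\M$, with domain $S$, and let $x\notin S$. We write $\Ext(f,x)$ for the set of points $y$ such that $f\cup\{x\mapsto y\}$ is a partial isomorphism. A $k$-tuple involving $x$ involves at most $k-1$ points of $S$, so
\begin{equation}\label{eq:ext}
\Ext(f,x)=\bigcap_{B\subseteq S,\ |B|\le k-1}\Ext(f|_B,x).
\end{equation}
Let $\M_k(G)$ be the structure in which the $k$-tuples are coloured by their $G$-orbits. It can be constructed in time $n^{k+O(1)}$.

\begin{lemma}\label{lem:reduce}
We have $\RC(G)\le k$ if and only if $\M_k(G)$ is homogeneous and $G$ is $k$-closed. If $\M_k(G)$ is homogeneous, then one can decide in time $n^{k+O(1)}$ whether $G$ is $k$-closed.
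\end{lemma}

\begin{proof}
The partial isomorphisms of $\M:=\M_k(G)$ are exactly the $k$-local partial maps. Hence $G$ is $k$-closed if and only if $G=\Aut(\M)$, and the first claim follows.

Suppose that $\M$ is homogeneous. Write $\Omega=\{x_1,\dots,x_n\}$ and $S_i=\{x_1,\dots,x_{i-1}\}$. The orbit of $x_i$ under the pointwise stabiliser of $S_i$ in $\Aut(\M)$ is $\Ext(\id_{S_i},x_i)$. So $|\Aut(\M)|=\prod_i|\Ext(\id_{S_i},x_i)|$, and it suffices to compare this number with $|G|$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Given a partial isomorphism $f$ of a $k$-ary structure $\M$, in time $n^{k+O(1)}$ one can either extend $f$ to an automorphism or certify that $\M$ is not homogeneous.
\end{lemma}

\begin{proof}
Repeatedly choose a point $x$ outside the domain, and map it to any point of $\Ext(f,x)$. If this set is ever empty, then the current partial isomorphism does not extend to an automorphism.
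\end{proof}

\subsection{Binary structures}

Let $\M$ be a $2$-ary structure, with colouring $c$. For distinct points $x$ and $y$ with $c(x,x)=c(y,y)$, let $f_{xy}$ be the partial isomorphism that maps $x$ to $y$ and fixes each point of
\[
B_{xy}:=\{z\in\Omega\setminus\{x,y\}\mid c(z,x)=c(z,y)\text{ and }c(x,z)=c(y,z)\}.
\]

\begin{proposition}\label{prop:binary}
The structure $\M$ is homogeneous if and only if every $f_{xy}$ extends to an automorphism.
\end{proposition}

\begin{proof}
Necessity is clear. For the converse, let $f$ be a partial isomorphism with domain $S\cup\{x\}$, where $x\notin S$. By induction on the size of the domain, $f|_S$ extends to an automorphism $g$. Then $fg^{-1}$ fixes $S$ pointwise, and maps $x$ to some point $y$. If $y=x$, then $g$ extends $f$. Otherwise $S\subseteq B_{xy}$, so $fg^{-1}$ is a restriction of $f_{xy}$. Hence $fg^{-1}$ extends to an automorphism, and so does $f$.
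\end{proof}

\subsection{Structures of arbitrary arity}

We first record a counting lemma. An empty intersection of subsets of $\Omega$ is taken to be $\Omega$.

\begin{lemma}\label{lem:venn}
Let $P_1,\dots,P_s$ and $Q_1,\dots,Q_s$ be subsets of $\Omega$. Suppose that $|\bigcap_{i\in J}P_i|=|\bigcap_{i\in J}Q_i|$ for every proper subset $J$ of $\{1,\dots,s\}$, but not for $J=\{1,\dots,s\}$. Then $n\ge2^{s-1}$.
\end{lemma}

\begin{proof}
Let $p_J$ be the number of points that lie in $P_i$ precisely when $i\in J$, and define $q_J$ similarly. By inclusion--exclusion,
\[
p_J-q_J=(-1)^{s-|J|}\Big(\Big|\bigcap_{i=1}^sP_i\Big|-\Big|\bigcap_{i=1}^sQ_i\Big|\Big).
\]
Hence $p_J\ge1$ for at least half of the $2^s$ sets $J$. The numbers $p_J$ sum to $n$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $m=(k-1)(\lfloor\log n\rfloor+1)$. If a $k$-ary structure on $n$ points is $m$-homogeneous, then it is homogeneous.
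\end{theorem}

\begin{proof}
Let $f$ be a partial isomorphism with domain $S$, and let $x\notin S$. It suffices to show that $\Ext(f,x)\neq\varnothing$. As $x\in\Ext(\id_S,x)$, it is enough to prove that $|\Ext(f,x)|=|\Ext(\id_S,x)|$, so suppose otherwise.

By \eqref{eq:ext}, there are subsets $B_1,\dots,B_s$ of $S$, each of size at most $k-1$, such that the sets $P_i:=\Ext(\id_{B_i},x)$ and $Q_i:=\Ext(f|_{B_i},x)$ satisfy $|\bigcap_iP_i|\ne|\bigcap_iQ_i|$. Choose them with $s$ minimal. Lemma~\ref{lem:venn} gives $s\le\lfloor\log n\rfloor+1$, so $|\bigcup_iB_i|\le m$. Hence some automorphism $g$ agrees with $f$ on $\bigcup_i B_i$. But then $Q_i=P_i^g$ for all $i$, and the two intersections have the same size, a contradiction.
\end{proof}

\section{Bounded relational complexity: lower bounds}\label{sec:lower}

We shall turn a formula into a group whose relational complexity is large precisely when the formula is satisfiable. The group is built from a family of subspaces, one for each way of satisfying a part of the formula. Choosing a subspace for every part always produces a long linear dependence. If two of the choices contradict each other, however, they span enough extra vectors to break this dependence into short ones. To obtain transitive groups, we first rewrite the formula in a highly symmetric form.

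All vector spaces and linear maps in this section are over $\F_2$.

\subsection{Groups from families of subspaces}

Let $(U_a)_{a\in\A}$ be a finite family of subspaces of a finite-dimensional space $E$, and let $\Omega$ be the disjoint union of the dual spaces $U_a^*$. Each $\phi\in E^*$ permutes $\Omega$, by adding $\phi|_{U_a}$ to the elements of $U_a^*$. These permutations form an elementary abelian $2$-group $K$ with orbits $U_a^*$, which we call the \emph{group of the family}.

For $B\subseteq\A$, a \emph{relation} on $B$ is an element $(v_a)$ of $\bigoplus_{a\in B}U_a$ such that $\sum_av_a=0$ in $E$. Its \emph{length} is the number of nonzero $v_a$. We write $\Rel(B)$ for the space of relations on $B$, and $\Rel_k(B)$ for the span of those of length at most $k$.

\begin{lemma}\label{lem:dict}
Let $B\subseteq\A$. Then $\Rel(B)=\Rel_k(B)$ if and only if every $k$-local partial map whose domain meets precisely the orbits indexed by $B$ extends to $K$. In particular, $\RC(K)\le k$ if and only if $\Rel(B)=\Rel_k(B)$ for all $B$, and $K$ is $k$-closed if $\Rel(\A)=\Rel_k(\A)$.
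\end{lemma}

\begin{proof}
Let $f$ be a $2$-local partial map whose domain meets precisely these orbits. For each $a\in B$, the map $f$ adds one fixed element $\psi_a\in U_a^*$ to all points of its domain in $U_a^*$. Together, the $\psi_a$ define a linear functional $\psi$ on $\bigoplus_{a\in B}U_a$, and every functional arises in this way.

For $C\subseteq B$, there exists $\phi\in E^*$ with $\phi|_{U_a}=\psi_a$ for all $a\in C$ if and only if $\psi$ vanishes on $\Rel(C)$. So $f$ is $k$-local if and only if $\psi$ vanishes on $\Rel_k(B)$, and $f$ extends to $K$ if and only if $\psi$ vanishes on $\Rel(B)$. The result follows.
\end{proof}

For a set $\Lambda$ of size at least $2$, let $E(\Lambda)$ be the space spanned by vectors $u_\ell$, for $\ell\in\Lambda$, subject only to $\sum_\ell u_\ell=0$. Our first application shows that Theorem~\ref{thm:local} is sharp.

\begin{proposition}\label{prop:sharp}
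Let $d\ge3$, let $m=(k-1)d$, and let $n\ge2^{d-1}+2m$. Then some $k$-ary structure on $n$ points is $(m-1)$-homogeneous but not homogeneous.
\end{proposition}

\begin{proof}
Partition a set $\Lambda$ of size $m$ into $d$ parts of size $k-1$. Let $Z\le E(\Lambda)$ be spanned by the sums of the $u_\ell$ over the parts, so that $\dim Z=d-1$. Take the family consisting of $Z$, the $m$ subspaces $\langle u_\ell\rangle$, and enough copies of the zero subspace to make its group $K$ have degree $n$.

A sum of distinct $u_\ell$ lies in $Z$ only if its indices form a union of parts. So on a subfamily containing $Z$, every relation is a sum of relations involving $Z$ and a single part, and these have length $k$. A subfamily not containing $Z$ has no nonzero relation unless it contains every $\langle u_\ell\rangle$. In that case it has exactly one, of length $m>k$. By Lemma~\ref{lem:dict}, $K$ is $k$-closed, $\RC(K)>k$, and every $k$-local partial map on fewer than $m$ points extends to $K$. By Lemma~\ref{lem:reduce}, $\M_k(K)$ is as required.
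\end{proof}

\subsection{From constraints to subspaces}\label{sub:shares}

Let $F$ be the field of order $2^w$. A \emph{constraint system} consists of finite sets $\Lambda$ of \emph{labels}, $\X$ of \emph{variables} and $\A$ of \emph{items}. Each item has a label, and assigns values in $F^2$ to some of the variables. For $B\subseteq\A$, let $\Lambda(B)$ be the set of labels of the items in $B$. A variable is \emph{disputed} in $B$ if two items in $B$ assign different values to it, and $\D(B)$ denotes the set of such variables. We call $B$ a \emph{solution} if $\Lambda(B)=\Lambda$ and $\D(B)=\varnothing$.

A \emph{core} for the system consists of a space $E_0$, subspaces $Y_\ell$ for $\ell\in\Lambda$ and $Z_X$ for $X\in\X$, and surjective linear maps $\zeta_X:F\to Z_X$. Let $\Lambda'\subseteq\Lambda$ and $\D\subseteq\X$. A \emph{core relation} on $(\Lambda',\D)$ is a relation on the family formed by the $Y_\ell$ with $\ell\in\Lambda'$ and the $Z_X$ with $X\in\D$. Its \emph{weight} is the number of its nonzero $Y$-components plus twice the number of its nonzero $Z$-components. The pair $(\Lambda',\D)$ is \emph{$k$-light} if the core relations on it are spanned by those of weight at most $k$.

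From a constraint system and a core we build a family of subspaces. Let
\[
E:=E_0\oplus\bigoplus_{X\in\X}\Big(F_X\oplus\bigoplus_{\alpha\in F}F_{X,\alpha}\Big),
\]
where $F_X$ and $F_{X,\alpha}$ are copies of $F$. We write $\xi_X$ and $\xi_{X,\alpha}$ for the copies of $\xi\in F$ in these summands. For a variable $X$ and a value $(\alpha,\gamma)$, define an injective linear map $\sh_{X,(\alpha,\gamma)}:F^2\to E$ by
\begin{equation}\label{eq:share}
(\xi,\eta)\mapsto\xi_X+\eta_{X,\alpha}+\zeta_X(\alpha\xi+\gamma\eta).
\end{equation}
For an item $a$ with label $\ell$, let $U_a$ be the sum of $Y_\ell$ and the images of the maps $\sh_{X,(\alpha,\gamma)}$ for which $a$ assigns the value $(\alpha,\gamma)$ to $X$. This sum is direct, so if $a$ assigns values to $j$ variables, then
\begin{equation}\label{eq:dim}
\dim U_a=\dim Y_\ell+2wj.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $k\ge3$ and $B\subseteq\A$. If $(\Lambda(B),\D(B))$ is $k$-light, then $\Rel(B)=\Rel_k(B)$. The converse holds if $\D(B)=\varnothing$.
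\end{lemma}

\begin{proof}
For $X\in\X$, let $B_X$ be the set of items in $B$ that assign a value to $X$. An element $v$ of $\bigoplus_{a\in B}U_a$ is specified uniquely by a vector $y_a$ in the appropriate $Y_\ell$ for each $a\in B$, together with a list $(\xi_a,\eta_a)_{a\in B_X}$ of arguments of \eqref{eq:share} for each $X$. We call this list the \emph{$X$-part} of $v$.

Fix $X$, and let $(\alpha_a,\gamma_a)$ be the value that $a\in B_X$ assigns to it. Let $T_X$ be the space of lists satisfying
\[
\sum_a\xi_a=0,\qquad\text{and}\qquad\sum_{a:\,\alpha_a=\alpha}\eta_a=0\quad\text{for each }\alpha\in F.
\]
Define $\tau_X:T_X\to Z_X$ to send a list to $\zeta_X\big(\sum_a(\alpha_a\xi_a+\gamma_a\eta_a)\big)$. The space $T_X$ is spanned by the subspaces $T_{ab}$ of its lists that vanish outside a pair $\{a,b\}$. If $a$ and $b$ assign the same value to $X$, then $\tau_X(T_{ab})=0$. If they assign different values, then $\tau_X(T_{ab})=Z_X$: take $\xi_a=\xi_b$ to be arbitrary if $\alpha_a\ne\alpha_b$, and $\eta_a=\eta_b$ to be arbitrary otherwise, with the remaining entries zero. In particular, $\tau_X=0$ unless $X\in\D(B)$.

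Let $T'$ be the span of the lists in $\ker\tau_X$ that vanish outside some set of at most three items. We claim that $T'=\ker\tau_X$. This is clear if $X\notin\D(B)$. Otherwise, join two items of $B_X$ when they assign different values to $X$. This graph is complete multipartite with at least one edge, and so is connected. If $\{a,b\}$ and $\{b,c\}$ are edges, then each element of $T_{ab}$ is congruent modulo $T'$ to an element of $T_{bc}$, namely to any one with the same image under $\tau_X$. If $\{a,b\}$ is not an edge, then $T_{ab}\le T'$. Hence, for a fixed edge $\{a,b\}$, we have $T_X=T'+T_{ab}$. Since $T_{ab}\cap\ker\tau_X\le T'$, the claim follows.

Now let $y_\ell$ be the sum of the $y_a$ over the items $a\in B$ with label $\ell$. By comparing components in the summands of $E$, we see that $v$ is a relation if and only if each $X$-part lies in $T_X$ and
\[
\sum_{\ell\in\Lambda(B)}y_\ell+\sum_{X\in\D(B)}z_X=0,
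\]
where $z_X$ is the image of the $X$-part under $\tau_X$. This defines a linear map $\theta$ from $\Rel(B)$ to the space of core relations on $(\Lambda(B),\D(B))$.

Each nonzero $y_\ell$ can be supplied by one item, and each nonzero $z_X$ by two. So every core relation is the image under $\theta$ of a relation whose length is at most its weight. The kernel of $\theta$ is the direct sum of the spaces $\ker\tau_X$ and, for each label, the space of lists $(y_a)$ with sum zero. By the claim, $\ker\theta\le\Rel_3(B)$. The first assertion follows.

Finally, if $\D(B)=\varnothing$, then the weight of $\theta(v)$ is at most the length of $v$. As $\theta$ is surjective, the converse holds.
\end{proof}

We shall use two cores. The one for $\kappa=3$ is larger, and this accounts for the weaker bound in that case.

\begin{lemma}\label{lem:cores}
Let $\kappa\in\{3,4\}$, $r:=|\Lambda|\ge2$ and $\X\ne\varnothing$. There is a space $E_0$ with subspaces $Y_\ell$ and $Z_X$ such that the following hold.
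\begin{enumerate}
\item $\dim Z_X=r-1$. Also, $\dim Y_\ell=1$ if $\kappa=4$, and $\dim Y_\ell\le r|\X|$ if $\kappa=3$.
\item Every pair other than $(\Lambda,\varnothing)$ is $\kappa$-light.
\item The pair $(\Lambda,\varnothing)$ is not $(r-1)$-light.
\item $\Sym(\Lambda)\times\Sym(\X)$ acts linearly on $E_0$, permuting the $Y_\ell$ and $Z_X$ according to their indices.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case $\kappa=4$.} Let $E_0=E(\Lambda)$, let $Y_\ell=\langle u_\ell\rangle$, and let $Z_X=E_0$ for all $X$. Parts (i) and (iv) are clear. If $\D=\varnothing$, then there is no nonzero core relation unless $\Lambda'=\Lambda$, when there is exactly one, of weight $r$. If $X\in\D$, then any other component of a core relation can be cancelled against $Z_X$ by a relation of weight $3$ or $4$, and a relation supported on $Z_X$ alone is zero. This proves (ii) and (iii).

\smallskip
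\noindent\textbf{Case $\kappa=3$.} Let $E_0$ be the direct sum of $E(\Lambda)$ and a space with basis vectors $d^X_{\ell m}=d^X_{m\ell}$, one for each $X\in\X$ and each pair of distinct labels $\ell,m$. Put
\[
Y_\ell:=\langle u_\ell,\ d^X_{\ell m}\mid X\in\X,\ m\ne\ell\rangle,\qquad
z^X_\ell:=u_\ell+\sum_{m\ne\ell}d^X_{\ell m},\qquad
Z_X:=\langle z^X_\ell\mid\ell\in\Lambda\rangle.
\]
For $T\subseteq\Lambda$, the vector $d^X_{\ell m}$ occurs in $\sum_{j\in T}z^X_j$ if and only if $T$ contains exactly one of $\ell$ and $m$. So the only dependence among the $z_\ell^X$, for fixed $X$, is $\sum_\ell z^X_\ell=0$. Parts (i) and (iv) follow. Notice that $d^X_{\ell m}\in Y_\ell\cap Y_m$ gives a core relation of weight $2$, and $z^X_\ell\in Y_\ell\cap Z_X$ gives one of weight $3$.

Consider a core relation on $(\Lambda',\D)$, and write its $Z_X$-component as $\sum_{j\in T_X}z^X_j$. If $\ell$ and $m$ are distinct labels outside $\Lambda'$, then $d^X_{\ell m}$ occurs in no other component, so $T_X$ contains both or neither of $\ell$ and $m$. Replacing $T_X$ by its complement if necessary, we may assume that $T_X\subseteq\Lambda'$. By subtracting relations of weight $3$, we make all $Z$-components zero. Each $d^X_{\ell m}$ now occurs in both or neither of the components in $Y_\ell$ and $Y_m$, so we can remove it using a relation of weight $2$. What remains is zero, or else $\Lambda'=\Lambda$ and it is the relation $\rho:=(u_\ell)_{\ell\in\Lambda}$.

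Suppose that $\Lambda'=\Lambda$ and $X\in\D$. The sum over all $\ell$ of the relations of weight $3$ given by $z^X_\ell$ has zero $Z_X$-component, and has $Y_\ell$-component $z_\ell^X$. It therefore differs from $\rho$ by relations of weight $2$. This proves (ii).

In a core relation on $(\Lambda,\varnothing)$, the coefficient of $u_\ell$ in the $Y_\ell$-component is the same for all $\ell$. This coefficient is $0$ for relations of weight less than $r$, and is $1$ for $\rho$. This proves (iii).
\end{proof}

\subsection{Constraints with symmetry}

Let $P=\F_2^h$, with standard basis $e_1,\dots,e_h$, and let $V=\F_2^w$. We regard $P$ as a cube, in which $p$ is joined to $p+e_i$ by an edge in direction $i$. A \emph{cube system} consists of a bilinear map $\beta:V\times V\to V$, linear maps $\pi_1,\dots,\pi_h:V\to V$, and vectors $c,c_1,\dots,c_h\in V$. A \emph{solution} is a family $(v_p)_{p\in P}$ of vectors in $V$ such that
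\begin{equation}\label{eq:cube}
\beta(v_p,v_p)=c\quad\text{and}\quad\pi_i(v_p+v_{p+e_i})=c_i\qquad\text{for all }p\text{ and }i.
\end{equation}
These conditions look the same at every vertex. Nevertheless, they can encode any formula.

We use the theorem of Bene\v{s} \cite{Benes} that every permutation of $\F_2^h$ is a product of $2h-1$ permutations, of which the $j$-th alters only coordinate $\min\{j,2h-j\}$. Such a factorisation can be found in time polynomial in $2^h$.

\begin{lemma}\label{lem:cube}
Let $\Phi$ be a $3$-CNF formula with $N\ge1$ clauses. Let $h\ge1$, and put $t=2^h$, $q=\lceil N/t\rceil$ and $w=16h(t+q)$. In time polynomial in $N$ and $t$, one can construct a cube system with parameters $h$ and $w$ that has a solution if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
By repeating literals and clauses, we may assume that $\Phi$ has exactly $tq$ clauses, each with three literals. Place $q$ clauses at each vertex of $P$. Call an occurrence of a literal a \emph{slot}, so that each vertex has $3q$ slots. Let $\sigma$ be a permutation of the slots whose cycles are the sets of occurrences of each variable of $\Phi$. Put $\epsilon_s=0$ if the literals in slots $s$ and $s^\sigma$ are equal, and $\epsilon_s=1$ otherwise. Then $\Phi$ is satisfiable if and only if there are bits $y_s$ such that each clause has a slot with $y_s=1$, and
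\begin{equation}\label{eq:slots}
y_s+y_{s^\sigma}=\epsilon_s\quad\text{for all slots }s.
\end{equation}

Form a bipartite multigraph on two copies of $P$ with an edge, for each slot $s$, from the vertex of $s$ to the vertex of $s^\sigma$. It is $3q$-regular, so by K\"onig's theorem it splits into $3q$ perfect matchings. Apply Bene\v{s}'s theorem to each of them. We obtain for each slot $s$ a walk in the cube from the vertex of $s$ to that of $s^\sigma$, with $2h-1$ steps, some of which may be stationary. At each of the $2h$ stages, exactly $3q$ walks are at each vertex. Each direction is used in at most two steps, so each edge of the cube is traversed at most $12q$ times in total.

We name some of the coordinates of a vector $v\in V$ as follows:
\begin{itemize}
\item an \emph{address} $a=(a_1,\dots,a_h)\in P$, and \emph{selectors} $\chi_p$ for $p\in P$;
\item \emph{slot bits} $y_1,\dots,y_{3q}$, and auxiliary bits $z_1,\dots,z_q$;
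\item for each direction $i$, a \emph{channel} of $12q$ bits.
\end{itemize}
This uses $h+t+4q+12hq\le w$ coordinates. Let $\pi_i$ be the coordinate projection onto the address and the $i$-th channel. Let $c_i$ have address $e_i$, and all other coordinates zero.

At each vertex, match the slots with the slot bits so that the $j$-th clause corresponds to $y_{3j-2},y_{3j-1},y_{3j}$. For each edge in direction $i$, give the traversals of that edge distinct coordinates of the $i$-th channel, to be used at both of its ends. For each slot $s$, consider the sequence consisting of $s$, the traversals made by its walk in order, and $s^\sigma$. Two consecutive terms correspond to two coordinates at a common vertex. We require these coordinates to have sum $0$, except for the last pair, where the sum must be $\epsilon_s$. This places at most $2h\cdot3q$ equations at each vertex $p$. Write them as $A_p(v)=0$, where $A_p:V\to\F_2^{6hq}$ is an affine map.

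Now impose the following equations on $v$:
\begin{gather*}
\chi_p(a_i+p_i)=0\quad(p\in P,\ 1\le i\le h),\qquad\sum_p\chi_p=1,\qquad\sum_p\chi_pA_p(v)=0,\\
z_j=(1+y_{3j-2})(1+y_{3j-1}),\qquad z_j(1+y_{3j})=0\qquad(1\le j\le q).
\end{gather*}
These are $ht+1+6hq+2q\le w$ equations of degree at most two. Since $x^2=x$ in $\F_2$, they can be written as $\beta(v,v)=c$. The first line says that $\chi$ is the indicator function of the address $a$, and that $A_a(v)=0$. The second can be solved for the $z_j$ exactly when each clause has a slot bit equal to $1$.

Let $(v_p)$ be a solution of \eqref{eq:cube}. By the choice of the $c_i$, there exists $p_0$ such that $v_p$ has address $p+p_0$ for all $p$. The family $(v_{p+p_0})$ is also a solution, so we may assume that $p_0=0$. Then $A_p(v_p)=0$ for all $p$, and the $i$-th channels agree across each edge in direction $i$. Following the walks gives \eqref{eq:slots}, so $\Phi$ is satisfiable.

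Conversely, let the bits $y_s$ come from a satisfying assignment. Give $v_p$ the address $p$ and the corresponding selectors, slot bits and auxiliary bits. Put $y_s$ in the coordinate of every traversal made by the walk of $s$, and put $0$ in all unused coordinates. This is a solution.
\end{proof}

Next we convert a cube system into a constraint system. Identify $V$ with the additive group of $F$. Let $\Lambda=P\times\{1,2,3,4\}$ and $\A=\Lambda\times V^3$, where the label of an item is its first component. For each $p\in P$ there are $2h+5$ variables, which are listed in the table below with $1\le i\le h$. Each variable receives values from the items with two particular labels. The table gives the value assigned by the item with that label and with data $(x,y,s)\in V^3$, where $\hat s:=s+\beta(x,y)$.
\[
\begin{array}{l|ll|ll}
\text{variable}&\text{label}&\text{value}&\text{label}&\text{value}\\\hline
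(p,\mathsf a)&(p,1)&(x,s)&(p,2)&(x,s)\\
(p,\mathsf b)&(p,2)&(y,\hat s)&(p,3)&(y,\hat s)\\
(p,\mathsf c)&(p,3)&(x,s)&(p,4)&(x,s)\\
(p,\mathsf d)&(p,4)&(y,\hat s)&(p,1)&(y,\hat s+c)\\
(p,\mathsf e)&(p,1)&(x+y,0)&(p,3)&(x+y,0)\\
(p,\mathsf f_i)&(p,1)&(\pi_i(x),0)&(p+e_i,1)&(\pi_i(x),0)\\
(p,\mathsf g_i)&(p,3)&(\pi_i(x),0)&(p+e_i,3)&(\pi_i(x)+c_i,0)
\end{array}
\]
Each item assigns values to at most $2h+3$ variables.

\begin{lemma}\label{lem:items}
This constraint system has a solution if and only if the cube system does.
\end{lemma}

\begin{proof}
Given a solution of the constraint system, choose from it one item with each label. Fix $p$, and let $(x_j,y_j,s_j)$ be the data of the item with label $(p,j)$. The first coordinates in rows $\mathsf a$ to $\mathsf d$ give $x_1=x_2$, $y_2=y_3$, $x_3=x_4$ and $y_4=y_1$. Adding the four equations given by the second coordinates, we obtain
\[
c=\sum_{j=1}^4\beta(x_j,y_j)=\beta(x_1+x_3,\,y_1+y_3).
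\]
By row $\mathsf e$, the vector $v_p:=x_1+x_3$ is equal to $y_1+y_3$, so $\beta(v_p,v_p)=c$. Adding the equations from rows $\mathsf f_i$ and $\mathsf g_i$ gives $\pi_i(v_p+v_{p+e_i})=c_i$.

Conversely, let $(v_p)$ satisfy \eqref{eq:cube}. For the labels $(p,1),\dots,(p,4)$, choose the items with data $(0,0,0)$, $(0,v_p,0)$, $(v_p,v_p,c)$ and $(v_p,0,c)$, respectively. The table shows that no variable is disputed.
\end{proof}

Fix $\kappa\in\{3,4\}$, and suppose that $w\ge|\Lambda|$. Take the space $E_0$ and its subspaces from Lemma~\ref{lem:cores}. The group $P$ acts on labels, items and variables by translating $p$, and hence acts on $E_0$. It acts freely on $\X$. So we can choose a linear surjection $\zeta_X:F\to Z_X$ for one $X$ in each $P$-orbit, and define the others by translation. This gives a core, and hence a family $(U_a)_{a\in\A}$. Let $K$ be the group of this family.

\begin{lemma}\label{lem:four}
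The group $K$ is contained in a $2$-group $G_0\le\Sym(\Omega)$ that has four orbits, and whose point stabilisers all lie in $K$.
\end{lemma}

\begin{proof}
For $x_0,y_0,s_0\in V$, consider the permutation
\[
(x,y,s)\mapsto(x+x_0,\ y+y_0,\ s+s_0+\beta(x,y_0))
\]
of $V^3$. By the bilinearity of $\beta$, these permutations form a group $H$, which is regular on $V^3$. Let $H$ act on the data of the items. Then the $2$-group $H\times P$ acts semiregularly on $\A$, with four orbits.

The above permutation replaces $\hat s$ by $\hat s+s_0+\beta(x_0,y+y_0)$. So it changes the value $(\alpha,\gamma)$ that an item assigns to a variable to
\[
\begin{array}{ll}
(\alpha+x_0,\ \gamma+s_0+\beta(\alpha,y_0))&\text{in rows $\mathsf a$ and $\mathsf c$},\\
(\alpha+y_0,\ \gamma+s_0+\beta(x_0,\alpha+y_0))&\text{in rows $\mathsf b$ and $\mathsf d$},\\
(\alpha+x_0+y_0,\ \gamma)&\text{in row $\mathsf e$},\\
(\alpha+\pi_i(x_0),\ \gamma)&\text{in rows $\mathsf f_i$ and $\mathsf g_i$}.
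\end{array}
\]
For each variable $X$, this is an action of $H$ on $F^2$, in which each $g\in H$ acts as a map of the form $(\alpha,\gamma)\mapsto(\alpha+\mu,\gamma+\nu(\alpha))$. Here the element $\mu\in F$ and the function $\nu:F\to F$ depend on $g$ and $X$. Let $g$ act linearly on $E$ by fixing $E_0$ pointwise and sending
\[
\xi_X\mapsto\xi_X+\zeta_X(\mu\xi),\qquad\eta_{X,\alpha}\mapsto\eta_{X,\alpha+\mu}+\zeta_X(\nu(\alpha)\eta).
\]
By \eqref{eq:share}, $g$ then maps $\sh_{X,(\alpha,\gamma)}(\xi,\eta)$ to $\sh_{X,(\alpha,\gamma)^g}(\xi,\eta)$. Similarly, let $p\in P$ act on $E$ by its given action on $E_0$, and by translating the index $X$ of the other summands. By our choice of the $\zeta_X$, it maps $\sh_{X,(\alpha,\gamma)}(\xi,\eta)$ to $\sh_{X^p,(\alpha,\gamma)}(\xi,\eta)$.

These vectors, together with $E_0$, span $E$. We have therefore defined a linear action of $H\times P$ on $E$, and it satisfies $U_a^g=U_{a^g}$ for all items $a$ and all $g\in H\times P$. By duality, $H\times P$ acts on $\Omega$ and normalises $K$. Let $G_0=K\rtimes(H\times P)$. The $K$-orbits are indexed by $\A$, on which $H\times P$ is semiregular with four orbits, and the result follows.
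\end{proof}

\subsection{Transitive groups}

It remains to pass from $K$ to a transitive group.

\begin{lemma}\label{lem:trans}
In each of the following situations, $\RC(G_2)=\RC(G_1)$, and $G_2$ is $k$-closed if $G_1$ is.
\begin{enumerate}
\item $G_1\le G_2\le\Sym(\Omega)$, and $G_1$ contains every point stabiliser of $G_2$.
\item $G_1\le\Sym(\Omega)$ has four orbits $\Omega_i$, for $i\in\mathbb Z/4\mathbb Z$, and $G_2=G_1\wr C_4$ acts on the union $\Delta\subseteq\Omega^4$ of the sets $\Delta_i:=\Omega_i\times\Omega_{i+1}\times\Omega_{i+2}\times\Omega_{i+3}$.
\end{enumerate}
In \textup{(ii)}, the group $G_2$ is transitive.
\end{lemma}

\begin{proof}
(i) An element of $G_2$ that maps some point into its own $G_1$-orbit lies in $G_1$. So a nonempty partial map that is $k$-local for $G_1$ extends to $G_2$ only if it extends to $G_1$. Hence $\RC(G_1)\le\RC(G_2)$.

Conversely, let $f$ be $k$-local for $G_2$, let $x$ lie in its domain, and choose $g\in G_2$ with $x^g=x^f$. Then $f':=fg^{-1}$ fixes $x$. For each $y$ in the domain, some element of $(G_2)_x\le G_1$ maps $y$ to $y^{f'}$. Hence every element of $G_2$ that agrees with $f'$ at some point lies in $G_1$, and so $f'$ is $k$-local for $G_1$. If $f'$ extends to $G_1$, then $f$ extends to $G_2$. Both claims follow.

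\smallskip
(ii) The $\Delta_i$ are the orbits of the base group $G_1^4$ on $\Delta$, and $C_4$ permutes them regularly. So $G_2$ is transitive, and by (i) it suffices to prove the claims for $G_1^4$.

Let $f$ be a partial map of $\Delta$ that is $k$-local for $G_1^4$. If two points of its domain have the same $j$-th coordinate, then so do their images. Thus $f$ induces a partial map $f_j$ of $\Omega$ in each coordinate, and $f_j$ is $k$-local for $G_1$. If every $f_j$ extends to $G_1$, then $f$ extends to $G_1^4$. If $f$ is defined on all of $\Delta$, then each $f_j$ is defined on all of $\Omega$. Hence $\RC(G_1^4)\le\RC(G_1)$, and $G_1^4$ is $k$-closed if $G_1$ is.

For the reverse inequality, fix points $\omega_i\in\Omega_i$, and embed $\Omega$ in $\Delta$ by sending $x\in\Omega_i$ to $(x,\omega_{i+1},\omega_{i+2},\omega_{i+3})$. A partial map $f$ that is $k$-local for $G_1$ becomes one that is $k$-local for $G_1^4$. If the latter extends to $G_1^4$, then the first component of an extension extends $f$.
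\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:reduction}
Let $(\kappa,\lambda)$ be $(3,2/3)$ or $(4,1/2)$. Given a $3$-CNF formula $\Phi$ with $N\ge2$ clauses, one can construct a transitive $\kappa$-closed $2$-group $G$ such that
\[
\RC(G)\le\kappa\ \text{ if $\Phi$ is unsatisfiable},\qquad\RC(G)\ge4N^{1/3}\ \text{ if $\Phi$ is satisfiable}.
\]
The degree of $G$ and the time taken are both at most $2^{O(N^\lambda\log^2N)}$.
\end{theorem}

\begin{proof}
Let $t=2^h$ satisfy $N^{1-\lambda}\le t<2N^{1-\lambda}$. Apply Lemma~\ref{lem:cube}, and form the constraint system of Lemma~\ref{lem:items}. It has $r=4t\le w$ labels, and it has a solution if and only if $\Phi$ is satisfiable. Let $K$ and $G_0$ be as in Lemma~\ref{lem:four}, and let $G=G_0\wr C_4$, acting as in Lemma~\ref{lem:trans}(ii). Then $G$ is a transitive $2$-group. By both parts of Lemma~\ref{lem:trans}, $\RC(G)=\RC(K)$, and $G$ is $\kappa$-closed if $K$ is.

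If a set $B$ of items is not a solution, then $\Rel(B)=\Rel_\kappa(B)$ by Lemmas~\ref{lem:transfer} and~\ref{lem:cores}(ii). This applies to $B=\A$, in which some variables are disputed. So $K$ is $\kappa$-closed, by Lemma~\ref{lem:dict}. If $\Phi$ is unsatisfiable, then it applies to every $B$, and so $\RC(K)\le\kappa$.

If instead $\Phi$ is satisfiable, let $B$ be a solution. Lemmas~\ref{lem:transfer} and~\ref{lem:cores}(iii) show that $\Rel(B)\ne\Rel_{r-1}(B)$. Hence $\RC(K)\ge r\ge4N^{1/3}$.

Finally, $h=O(\log N)$ and $w=O(N^\lambda\log N)$. There are $4t\cdot2^{3w}$ items and $(2h+5)t$ variables. We have $\dim Y_\ell=1$ if $\kappa=4$, and $\dim Y_\ell\le4t^2(2h+5)=O(N^{2/3}\log N)$ if $\kappa=3$. So \eqref{eq:dim} gives $\dim U_a=O(N^\lambda\log^2N)$ in both cases, and $K$ has degree $n_0\le2^{O(N^\lambda\log^2N)}$. The degree of $G$ is at most $4n_0^4$. A basis of $E^*$ and the elements of $H\times P$ give polynomially many (in $n_0$) generators for $G_0$, and each step of the construction can be carried out within the stated time.
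\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
To test a $k$-ary structure for homogeneity, we apply Lemma~\ref{lem:greedy} to a list of partial isomorphisms. If any application fails, then the structure is not homogeneous. For $k=2$, take the list of maps $f_{xy}$, which has length at most $n^2$. For general $k$, take all partial isomorphisms defined on at most $(k-1)(\lfloor\log n\rfloor+1)$ points, of which there are $n^{O(k\log n)}$. If every application succeeds, then the structure is homogeneous, by Proposition~\ref{prop:binary} or Theorem~\ref{thm:local}. This proves Parts (i) and (ii) for structures, and Lemma~\ref{lem:reduce} gives them for groups.

For Part (iii), let $\kappa=\min\{k,4\}$, and let $G$, of degree $n$, be obtained from a formula $\Phi$ as in Theorem~\ref{thm:reduction}. Once $4N^{1/3}>k$, we have $\RC(G)\le k$ if and only if $\Phi$ is unsatisfiable. Since $G$ is $\kappa$-closed, it is $k$-closed. So $\Aut(\M_k(G))=G$, and $\M_k(G)$ is homogeneous if and only if $\RC(G)\le k$. Both $G$ and $\M_k(G)$ can be constructed in time $2^{o(N)}$.

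The running time in Part (iii) is $O(2^{(\log n)^{1/\lambda-\varepsilon}})$. As $\log n=O(N^\lambda\log^2N)$, this is $2^{o(N)}$. An algorithm with this running time, for either problem, would therefore contradict ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first statement is Theorem~\ref{thm:local}. In the second, $\lfloor\log n\rfloor+1=d$, so $m=(k-1)d$ and Proposition~\ref{prop:sharp} applies.
\end{proof}

\section{Unbounded relational complexity}\label{sec:unbounded}

In this section $k$ is part of the input. We use the construction of Section~\ref{sub:shares} again, with many copies of a formula placed in a row. A disputed variable now cuts the long dependence only at the two ends of its own copy, so the orbits can have bounded length.

\begin{proposition}\label{prop:gap}
Let $\Phi$ be a $3$-CNF formula with $N\ge2$ clauses, and let $M\ge2$. In time polynomial in $M$ and $N$, one can construct an elementary abelian $2$-group $K$ with $3MN$ orbits, each of length $32$, such that $\RC(K)\le N+2$ if $\Phi$ is unsatisfiable, and $\RC(K)\ge MN$ otherwise.
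\end{proposition}

\begin{proof}
We may assume that each clause has exactly three literals. Take $M$ copies of $\Phi$, on disjoint sets of variables. Let $\Lambda$ be the set of all $MN$ clauses, let $\X$ be the set of all variables, and let $w=2$. There is one item for each occurrence of a literal, labelled by its clause. It assigns the value $(1,0)$ to its variable if the literal is positive, and $(0,0)$ otherwise.

Let $E_0=E(\Lambda)$ and $Y_\ell=\langle u_\ell\rangle$. Let $s_j$ be the sum of the $u_\ell$ over the clauses in the first $j$ copies. Then $s_0=s_M=0$, and $s_1,\dots,s_{M-1}$ are linearly independent. For a variable $X$ of the $j$-th copy, let $Z_X=\langle s_{j-1},s_j\rangle$, and choose any linear surjection $\zeta_X:F\to Z_X$. Let $K$ be the group of the resulting family. By \eqref{eq:dim}, each $U_a$ has dimension $5$.

Suppose that $\Phi$ is satisfiable. Choosing a true literal from each clause gives a solution $B$. The only nonzero core relation on $(\Lambda,\varnothing)$ has weight $MN$, so Lemmas~\ref{lem:transfer} and~\ref{lem:dict} give $\RC(K)\ge MN$.

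Suppose instead that $\Phi$ is unsatisfiable. Let $B$ be any set of items, and consider a core relation on $(\Lambda(B),\D(B))$. The sum of its $Y$-components lies in $\langle s_1,\dots,s_{M-1}\rangle$. So the labels at which it is nonzero form a union of whole copies of $\Phi$. If the $j$-th copy is one of these, then $B$ contains a literal from each of its clauses, and so some variable $X$ of that copy is disputed. The $u_\ell$ of this copy and the vector $s_{j-1}+s_j\in Z_X$ form a core relation of weight $N+2$.

After subtracting these relations, only $Z$-components remain. Each of them is a sum of those basis vectors $s_i$ that lie in the corresponding $Z_X$, and each $s_i$ occurs in an even number of them. So what remains is a sum of relations of weight $4\le N+2$. Hence $(\Lambda(B),\D(B))$ is $(N+2)$-light, and Lemmas~\ref{lem:transfer} and~\ref{lem:dict} give $\RC(K)\le N+2$.
\end{proof}

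\begin{proof}[Proof of Theorem~\ref{thm:D}]
By passing to a minimal restriction, we see that $\RC(G)>k$ if and only if there is a partial map on more than $k$ points that does not extend to $G$, but does so whenever one point is removed from its domain. Such a map can be checked in polynomial time, so the problem lies in NP.

Fix an integer $e>1/\varepsilon$, and apply Proposition~\ref{prop:gap} with $M=N^e$. The group $K$ has degree $n=96MN$, and is constructed in polynomial time. For all sufficiently large $N$ we have $N+2\le n^\varepsilon$ and $N+2<MN$. So $\RC(K)\le N+2\le n^\varepsilon$ if $\Phi$ is unsatisfiable, and $\RC(K)\ge n/96>N+2$ otherwise. Both hardness statements follow.
\end{proof}

\end{document}
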